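\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbun}{\mathds{1}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Optimal concentration for Markov chains]{Optimal concentration
inequalities for ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

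\begin{document}

\begin{abstract}
We prove that, for any irreducible aperiodic positive Markov chain, additive
functionals are the least concentrated of all separately Lipschitz
functionals, in the convex order and up to a multiplicative constant. No
mixing rate is assumed, and the functionals may be unbounded. We deduce a
characterization of subgaussian concentration for unbounded functionals, and
a bounded differences inequality whose constant only involves the spectral
gap and the average mixing time.
\end{abstract}

\maketitle

Let $\boS$ be a measurable space and let $w:\boS\to[1,\infty)$ be a
measurable weight. We consider functions $K(x_0,\dotsc,x_{n-1})$ on which each
variable has a limited influence: there are constants $L_i\geq 0$ such that,
whenever $x$ and $x'$ differ only in their $i$-th coordinate,
\begin{equation}
\label{eq:lip}
  |K(x)-K(x')|\leq L_i\max(w(x_i),w(x'_i)).
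\end{equation}
For $w=1$, these are the separately bounded functions. In this case, if the
variables $X_i$ are independent, McDiarmid's inequality~\cite{McD} states that
$K=K(X_0,\dotsc,X_{n-1})$ satisfies
\begin{equation}
\label{eq:subg}
  \Pbb(|K-\E K|>t)\leq 2e^{-M_0^{-1}t^2/\sum L_i^2}
\end{equation}
with $M_0=1/2$. This is exactly Hoeffding's bound for sums. Thus, for
independent variables, nonlinearity costs nothing (see~\cite{ABS} for a finer
statement of this kind).

For Markov chains, concentration of general functionals has been studied one
regime at a time. When $w=1$, the bound~\eqref{eq:subg} holds for uniformly
ergodic chains~\cite{Marton,Rio00,Samson,Paulin}. Dedecker and
Gou\"ezel~\cite{DG}, going beyond a result of Adamczak~\cite{Adamczak}, showed
that it holds if and only if the chain is geometrically ergodic. An explicit
constant is computed in~\cite{HLMV}, and~\cite{CGT} gives another approach on
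countable spaces. Polynomial mixing rates are treated in~\cite{CR,CG,GM}, and
stretched exponential rates in~\cite{CDM}. Most of these last papers are
written for dynamical systems, and each rate requires its own renewal or
coupling estimates. Less is known for unbounded weights. There are results
under contraction assumptions~\cite{DGW,DF}, or with a random
normalization~\cite{Win}, and an example in~\cite[Remark~3]{DG} shows that
geometric ergodicity no longer implies~\eqref{eq:subg}.

Additive functionals $\sum f_i(X_i)$ are much better understood, since one can
study them by spectral methods, by regeneration, or through covariance
inequalities. Sharp bounds are available for a great variety of mixing rates
and tails, see for instance~\cite{Rio17,MPR,AB,FJS}.

We show in this note that the two problems are the same, for every ergodic
Markov chain. Any functional satisfying~\eqref{eq:lip} is at least as
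concentrated as the worst additive functional satisfying~\eqref{eq:lip}, up to
a constant that only depends on the chain and on $w$. The comparison holds for
all $n$, all $(L_i)$ and all convex test functions, so it identifies the
optimal concentration inequality whatever the mixing rate and the tail of $w$.
A first sign of this phenomenon is in~\cite[Remark~4]{DG}, where geometric
ergodicity is deduced from the concentration of one additive functional, the
number of visits to a small set. We only deal with Markov chains, and make no
claim about dynamical systems.

\bigskip

From now on, $\boS$ is a standard Borel space. We use the terminology
of~\cite{MT}. The total variation distance is
$\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. If $(X_i)_{i\geq0}$ is a Markov chain and
$\pi_i$ is the law of $X_i$, we put
\[
  \beta(m)=\sup_i\|\operatorname{Law}(X_i,X_{i+m})-\pi_i\otimes\pi_{i+m}\|.
\]
For a stationary chain with kernel $P$ and marginal $\pi$, this is the average
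$\int\|P^m(x,\cdot)-\pi\|\dd\pi(x)$. It tends to $0$ if the chain is
irreducible, aperiodic and positive~\cite[Chapter~13]{MT}, but it may do so
arbitrarily slowly. By \emph{signs} we mean independent uniform variables in
$\{-1,1\}$, independent of everything else.

\begin{definition}
Given $L=(L_0,\dotsc,L_{n-1})$, let $\boK(L)$ be the set of measurable
functions on $\boS^n$ satisfying~\eqref{eq:lip}, and let $\boA(L)$ be the set
of those which have the form $\sum f_i(x_i)$. For two integrable random
variables, we write $Y\preceq Y'$ if $\E\Phi(Y)\leq\E\Phi(Y')$ for every
convex function $\Phi:\R\to\R$.
\end{definition}

Here is our main result.

\begin{thm}
\label{thm:main}
Let $(X_i)$ be an irreducible aperiodic positive Markov chain, started from
its stationary distribution $\pi$, and assume that $\pi(w)<\infty$. There is a
constant $M$ such that, for all $n$, all $L$ and all convex $\Phi:\R\to\R$,
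\begin{equation}
\label{eq:main}
  \sup_{K\in\boK(L)}\E\Phi(K-\E K)\leq
  \sup_{S\in\boA(L)}\E\Phi\bigl(M(S-\E S)\bigr).
\end{equation}
\end{thm}

Since $\boA(L)\subset\boK(L)$, the reverse inequality holds with $M=1$. We
will obtain Theorem~\ref{thm:main} from the next statement, which has
numerical constants and exhibits the additive functional that matters. It
requires neither stationarity nor homogeneity.

\begin{thm}
\label{thm:quant}
Let $(X_i)_{i\geq0}$ be a Markov chain. Consider an integer $m\geq1$ and a
number $R\geq1$, put $\tilde w=w\bbun_{w>R}$, and assume that
\begin{equation}
\label{eq:hyp}
  \beta(m)\leq\frac1{3600},\qquad
  \sup_i\E\tilde w(X_i)\leq\frac{R}{3600\,m}.
\end{equation}
Let $h=2m$. There are sets $C_k\subset\boS$, all equal if the chain is
stationary, with the following property. Given $n$ and $L$, put $L_i=0$ for
$i\geq n$, and
\begin{equation}
\label{eq:S}
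  \ell_k=\sum_{i=kh}^{kh+h-1}L_i,\qquad
  S=\sum_iL_i\tilde w(X_i)+R\sum_k\ell_k\bbun_{X_{kh}\notin C_k}.
\end{equation}
Let $S'$ be an independent copy of $S$, and let $\sigma_k$ be signs. Then
every $K\in\boK(L)$ satisfies
\begin{equation}
\label{eq:quant}
  K-\E K\preceq 10\Bigl(S-S'+R\sum_k\sigma_k\ell_k\Bigr).
\end{equation}
\end{thm}

We give two applications. The first one determines exactly when the
subgaussian inequality holds for unbounded functionals. For $w=1$, the
condition~\eqref{eq:w2} is automatic, and one recovers the characterization
of~\cite{DG}.

\begin{cor}
\label{cor:unbounded}
In the setting of Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item There is $M_0$ such that~\eqref{eq:subg} holds for all $n$, all $L$, all
$K\in\boK(L)$ and all $t>0$.
\item The chain is geometrically ergodic, and there are $c>0$ and $B\geq1$
such that, for all $n$,
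\begin{equation}
\label{eq:w2}
  \E\exp\Bigl(c\sum_{i<n}w(X_i)^2\Bigr)\leq B^n.
\end{equation}
\end{enumerate}
\end{cor}

For instance, the second condition holds with $w(x)=1+|x|$ for the chain
$X_{i+1}=b(X_i)+\xi_{i+1}$ on $\R^d$, where the $\xi_i$ are independent
standard Gaussian vectors and $b$ is any measurable map with
$|b(x)|\leq a|x|+A$ for some $a<1$. Separately Lipschitz functionals of this
chain are therefore subgaussian, although $b$ need not be contracting, or even
continuous.

The second application gives a constant in~\eqref{eq:subg} in terms of two
standard parameters of the chain.

\begin{cor}
\label{cor:gap}
Consider a stationary Markov chain whose operator $P$ has norm at most
$1-\gamma<1$ on the centered functions of $\mathbb L^2(\pi)$, and let $m\geq1$
satisfy $\beta(m)\leq1/3600$. Then all separately bounded functionals
satisfy~\eqref{eq:subg} with $M_0=600\,m+200/\gamma$.
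\end{cor}

This covers all reversible geometrically ergodic chains, since they have such
a spectral gap (see~\cite{KM12}). The constant in~\cite{Paulin} involves the
mixing time from the worst starting point, which is infinite unless the chain
is uniformly ergodic. The one in~\cite{HLMV} involves the return times to a
small set. Here, only the mixing time from a typical point appears. For
example, for $X_{i+1}=(1-\gamma)X_i+\xi_{i+1}$ on $\R^d$, Pinsker's inequality
allows us to take $m=O(\gamma^{-1}\log(2d))$.

Let us describe the proof of Theorem~\ref{thm:quant}. The usual strategy is to
reveal the chain in the order of time and to bound the martingale increments
by coupling, which requires a mixing rate. Instead, we take two independent
copies of the chain and cut the time axis wherever both regenerate. The copies
can be exchanged independently on each piece, as in van den Berg's argument
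for the uniqueness of Gibbs measures~\cite{vdB}. This bounds $K$ by a sum of
random signs, weighted by the sizes of the pieces. The main new idea is that
this step can be undone. Applying the same exchange to two \emph{pairs} of
copies, and averaging one pair out, we bound the signed sum by an additive
functional. The two steps play the roles of symmetrization and
desymmetrization for independent sums~\cite[Chapter~6]{LT}. The law of the
lengths of the pieces is never estimated.

\bigskip

The next remarks explain how to use Theorem~\ref{thm:main}, and why its
constant has to depend on the chain.

\begin{rmk}
Taking $\Phi(u)=|u|^p$ in~\eqref{eq:main} transfers any moment inequality from
sums to general functionals, with a loss that does not depend on $p\geq1$.
Taking $\Phi(u)=(u-Mt)_+$ transfers tail bounds: for $K\in\boK(L)$ and $t>0$,
\[
  \Pbb(K-\E K>2Mt)\leq\sup_{S\in\boA(L)}\frac1t\int_t^\infty
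  \Pbb(S-\E S>u)\dd u.
\]

The theorem also holds for separately Lipschitz functionals with respect to a
measurable metric $d$, such as a graph distance, provided that $d(x,y)\geq1$
for $x\neq y$ and that $w=1+d(\cdot,o)$ is integrable for some point $o$.
Indeed, $d(x,y)\leq2\max(w(x),w(y))$. Moreover, the only additive functionals
used in the proof are built from indicator functions and from $\tilde w$,
which are $(1+R)$-Lipschitz for $d$.
\end{rmk}

\begin{rmk}
The constant $M$ is not universal, and the term $m$ in
Corollary~\ref{cor:gap} cannot be replaced by a smaller order of magnitude.
Take $n\geq8$ and a prime $q>n^4$. On $\boS=\F_q^n$, consider the stationary
random walk
\[
  X_i=X_{i-1}+(t_i,t_i^2,\dotsc,t_i^n),
\]
where the $t_i$ are independent and uniform in $\F_q$. By Weil's bound for
exponential sums, its nontrivial eigenvalues have modulus at most
$(n-1)/\sqrt q\leq q^{-1/4}$. Hence $\beta(k)\leq q^{n/2-k/4}$, and we may
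take $m=3n$ and $\gamma=1/2$. With $w=1$ and $L_i=1$, additive functionals
have variance at most $n$.

Fix $T\subset\F_q$ with $q/(2n)\leq|T|\leq q/n$. For a possible trajectory
$x=(x_0,\dotsc,x_{n-1})$, let $K(x)$ be the maximum of $\min(i,n-i)$ over the
indices $1\leq i<n$ with $t_i\in T$, or $0$ if there is none. Let $y$ be
another possible trajectory, at Hamming distance $D<K(x)$ from $x$, and let
$i$ realize the maximum for $x$. There are times $a<i\leq b$ at which $x$ and
$y$ agree, with $b-a\leq D+1$. Between these times, the steps of $x$ and $y$
have the same first $n$ power sums, so they coincide up to order by Newton's
identities. Thus $y$ has a step in $T$ within distance $D$ of $i$, and
$K(y)\geq K(x)-D$. It follows that $K$ is $1$-Lipschitz on possible
trajectories, so it extends to an element of $\boK(L)$. Both $\Pbb(K=0)$ and
$\Pbb(K\geq n/4)$ are bounded below by a positive numerical constant.
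Therefore $\Var K\geq c\,m\sum L_i^2$ for a numerical constant $c>0$.
\end{rmk}

\bigskip

The proof of the theorems relies on three lemmas. The first one gathers
classical facts on the convex order.

\begin{lem}
\label{lem:convex}
The following properties hold for integrable random variables.
\begin{enumerate}
\item For any $\sigma$-field $\mathcal G$, we have
$\E(Y\mid\mathcal G)\preceq Y$.
\item If $Y_j\preceq t_jY$ with $t_j>0$, then $\sum Y_j\preceq(\sum t_j)Y$,
whatever the joint law of the finitely many variables $Y_j$.
\item Let $F$ be a function of signs $\sigma_1,\dotsc,\sigma_r$ which changes
by at most $2c_j$ when $\sigma_j$ is reversed. Then
$F-\E F\preceq\sum c_j\sigma_j$. In particular,
$\sum a_j\sigma_j\preceq\sum c_j\sigma_j$ if $|a_j|\leq c_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The first item is Jensen's inequality. For the second one, put $t=\sum t_j$
and use $\Phi(\sum Y_j)\leq\sum(t_j/t)\Phi(tY_j/t_j)$. For the third one,
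write the martingale decomposition $F-\E F=\sum d_j\sigma_j$, where $d_j$
depends on $\sigma_1,\dotsc,\sigma_{j-1}$ and $|d_j|\leq c_j$. If $\Psi$ is
convex, $\Psi(y+d)+\Psi(y-d)$ is a nondecreasing function of $|d|$. Applying
this to $\Psi(y)=\E\Phi(y+\sum_{i>j}c_i\sigma_i)$, we can replace $d_j$ by
$c_j$ successively for $j=r,r-1,\dotsc,1$.
\end{proof}

We will refer to the last assertion of the lemma as the contraction principle.

Until the end of the proof of Theorem~\ref{thm:quant}, we
assume~\eqref{eq:hyp} and we put $\epsilon=1/30$, so that
$1/3600=\epsilon^2/4$. The $k$-th \emph{window} is the set of times
$J_k=\{kh,\dotsc,kh+h-1\}$. The second lemma provides small sets whose measure
and minorization constant are both close to $1$. It is a quantitative form of
the classical construction of small sets (compare~\cite[Section~5.2]{MT}).

\begin{lem}
\label{lem:small}
For each $k\geq0$, there are a set $C_k$ with
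$\Pbb(X_{kh}\notin C_k)\leq\epsilon$ and a probability measure $\nu_k$ such
that, for all $x\in C_k$,
\begin{equation}
\label{eq:small}
  \Pbb\bigl(X_{(k+1)h}\in\cdot\,,\ w(X_i)\leq R\text{ for all }i\in J_k
  \bigm| X_{kh}=x\bigr)\geq(1-\epsilon)\nu_k.
\end{equation}
If the chain is stationary, $C_k$ and $\nu_k$ can be chosen independent of
$k$.
\end{lem}
\begin{proof}
The construction is the same in each window, so we take $k=0$. For $j=0,1$,
define a sub-Markov kernel by
\[
  Q_j(x,\cdot)=\Pbb\bigl(X_{(j+1)m}\in\cdot\,,\ w(X_i)\leq R\text{ for }
  jm\leq i<(j+1)m\bigm| X_{jm}=x\bigr).
\]
By~\eqref{eq:hyp}, $\Pbb(w(X_i)>R)\leq\epsilon^2/(4m)$ for all $i$. Hence the
measure $\pi_{jm}(\mathrm dx)Q_j(x,\mathrm dy)$ is obtained from the law of
$(X_{jm},X_{(j+1)m})$ by removing a mass at most $\epsilon^2/4$. Since
$\beta(m)\leq\epsilon^2/4$, its infimum with $\pi_{jm}\otimes\pi_{(j+1)m}$ has
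mass at least $1-\epsilon^2/2$. Let $q_j:\boS^2\to[0,1]$ be the density of
this infimum with respect to $\pi_{jm}\otimes\pi_{(j+1)m}$. Then
$Q_j(x,\mathrm dy)\geq q_j(x,y)\pi_{(j+1)m}(\mathrm dy)$ for $\pi_{jm}$-almost
every $x$. Put
\[
  u(x)=\int(1-q_0(x,y))\dd\pi_m(y),\qquad
  v(z)=\int(1-q_1(y,z))\dd\pi_m(y),
\]
so that $\pi_0(u)\leq\epsilon^2/2$ and $\pi_h(v)\leq\epsilon^2/2$. As
$q_0q_1\geq1-(1-q_0)-(1-q_1)$, we get for almost every $x$
\[
  Q_0Q_1(x,\mathrm dz)\geq(1-u(x)-v(z))_+\,\pi_h(\mathrm dz).
\]
Let $C_0$ be the set $\{u\leq\epsilon/2\}$, with the exceptional null set
removed. Markov's inequality gives $\pi_0(C_0)\geq1-\epsilon$. For $x\in C_0$,
the left side of~\eqref{eq:small} is $Q_0Q_1(x,\cdot)$. It dominates the
measure $(1-\epsilon/2-v)_+\,\pi_h$, whose mass is at least $1-\epsilon$. We
let $\nu_0$ be this measure, normalized.
\end{proof}

We now split the chain as in~\cite{Num}. For $x\in C_k$, the law of
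$(X_{kh+1},\dotsc,X_{(k+1)h})$ given $X_{kh}=x$ is a mixture of two laws, with
weights $1-\epsilon$ and $\epsilon$. Under the first one, $X_{(k+1)h}$ has
distribution $\nu_k$ and $w\leq R$ throughout $J_k$. To obtain it, restrict
the original law to the event in~\eqref{eq:small}, and multiply it by the
density of $\nu_k$ with respect to its last marginal, which is at most
$(1-\epsilon)^{-1}$. As $\boS$ is standard Borel, all these laws can be
disintegrated, and simulated measurably from a uniform variable. So the chain
can be realized as follows, for suitable measurable maps $\varphi_k$ and
$\psi_k$.

\begin{definition}
\label{def:split}
Let $Y_k,\zeta_k,U_k$ ($k\geq0$) be independent variables, where
$Y_0\sim\pi_0$, $Y_{k+1}\sim\nu_k$, $\zeta_k$ is Bernoulli with mean
$\epsilon$, and $U_k$ is uniform on $[0,1]$. Put $X_0=Y_0$. We say that $k$ is
a \emph{gate} if $X_{kh}\in C_k$ and $\zeta_k=0$. If $k$ is a gate, then
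\[
  X_{(k+1)h}=Y_{k+1},\qquad
  (X_{kh+1},\dotsc,X_{kh+h-1})=\psi_k(X_{kh},Y_{k+1},U_k),
\]
and $w(X_i)\leq R$ for all $i\in J_k$. Otherwise,
$(X_{kh+1},\dotsc,X_{(k+1)h})=\varphi_k(X_{kh},U_k)$. The triples
$\theta_k=(Y_k,\zeta_k,U_k)$ are called the \emph{innovations}.
\end{definition}

After modifying $\psi_k$ on a null set, the bound $w\leq R$ at gates holds for
all values of the innovations. Note that $\theta_k$ contains $Y_k$, and not
$Y_{k+1}$. Consequently, if $a$ is a gate and $k>a$, then $X_{kh}$ and the
fact that $k$ is a gate or not are determined by
$\theta_{a+1},\dotsc,\theta_k$. The trajectory in $J_k$ is determined by
$\theta_{a+1},\dotsc,\theta_{k+1}$.

Fix $N$ with $Nh\geq n$. Only the windows $J_0,\dotsc,J_{N-1}$ will matter. By
convention, $-1$ and $N$ are always gates, and $\ell_{-1}=\ell_N=0$. Consider
$r$ independent copies $X^1,\dotsc,X^r$ of the chain, with innovations
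$\theta^1,\dotsc,\theta^r$. Let $G\subset\{-1,\dotsc,N\}$ be the set of their
common gates. A \emph{block} is an interval of integers $(a,b]$, where $a<b$
are consecutive elements of $G$. We attach a sign $\sigma_B$ to every interval
$B$.

\begin{lem}
\label{lem:switch}
Let $\tau$ be a permutation of $\{1,\dotsc,r\}$. On each block $B$ with
$\sigma_B=-1$, replace $\theta^j_k$ by $\theta^{\tau(j)}_k$, for all $k\in B$
and all $j$. This operation does not change $G$, and it preserves the joint
law of the innovations. For a block $B=(a,b]$ and $a<k<b$, it permutes the $r$
trajectories in $J_k$ according to $\tau$ if $\sigma_B=-1$, and leaves them
unchanged if $\sigma_B=1$.
\end{lem}
\begin{proof}
Fix a possible value $g$ of $G$. The event $\{G=g\}$ is the intersection, over
the blocks $(a,b]$ of $g$, of the following events: when each copy $j$ is
started from $Y^j_{a+1}$ at time $(a+1)h$, the first common gate after $a$ is
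$b$. Such an event only depends on the innovations with index in $(a,b]$, and
it is invariant under permutations of the copies. Hence $G$ is unchanged.
Moreover, conditionally on $G=g$, the innovations of different blocks are
independent, and on each block their law is invariant under permutations of
the copies. This proves the invariance of the law. The last assertion holds
because the trajectory of a copy in $J_k$, for $a<k<b$, is a function of its
innovations in $(a,b]$.
\end{proof}

\bigskip

We turn to the proof of Theorems~\ref{thm:main} and~\ref{thm:quant}. Write
\[
  \Sigma=R\sum_k\sigma_k\ell_k,\qquad\Gamma=S-S'+\Sigma,
\]
so that~\eqref{eq:quant} reads $K-\E K\preceq10\,\Gamma$. The heart of the
argument is in the third and fourth steps.

\medskip

\emph{First step: Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:quant}.}

There is nothing to prove if $\pi$ is a Dirac mass. Otherwise, fix a set $A$
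with $p=\min(\pi(A),1-\pi(A))>0$. Since $\beta(m)\to0$ and $\pi(w)<\infty$, we
can choose $m$ and then $R$ so that~\eqref{eq:hyp} holds. The sets $C_k$ are
all equal to some set $C$.

Say that a variable $Y$ has \emph{size} at most $t$ if, for all convex $\Phi$,
\[
  \E\Phi(Y)\leq\sup_{F\in\boA(L)}\E\Phi(t(F-\E F)).
\]
The proof of Lemma~\ref{lem:convex}(2) shows that the size of a sum is at most
the sum of the sizes. As $\boA(L)$ is stable under $F\mapsto-F$, the
difference of two copies of an element of $\boA(L)$ has size at most $2$.

The first sum in the definition of $S$ belongs to $\boA(L)$. The second one is
\[
  R\sum_{j=0}^{h-1}\sum_kL_{kh+j}\bbun_{X_{kh}\notin C}.
\]
By stationarity, the $j$-th inner sum has the same law as
$\sum_kL_{kh+j}\bbun_{X_{kh+j}\notin C}$, which belongs to $\boA(L)$. Hence
$S-S'$ has size at most $2+2Rh$. Next, the contraction principle, applied
conditionally on the chain, gives for each $j$
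\[
  \sum_k\sigma_kL_{kh+j}\preceq
  p^{-1}\sum_i\sigma_iL_i(\bbun_A(X_i)-\pi(A)).
\]
Conditionally on the signs, the last sum is a centered element of $\boA(L)$.
Summing over $j$, we see that $\Sigma$ has size at most $Rh/p$.
Thus~\eqref{eq:quant} implies~\eqref{eq:main}, with $M=10(2+2Rh+Rh/p)$.

\medskip

\emph{Second step: An additive functional which detects the absence of gates.}

For $0\leq k<N$, define
\[
  Z_k=\sum_{i\in J_k}L_i\tilde w(X_i)
  +R\ell_k\bigl(\bbun_{X_{kh}\notin C_k}+\zeta_k\bigr).
\]
It is nonnegative, and it vanishes if $k$ is a gate. If $k$ is not a gate,
then
\begin{equation}
\label{eq:Zlarge}
  Z_k\geq R\ell_k+\sum_{i\in J_k}L_i\tilde w(X_i).
\end{equation}
On the other hand, \eqref{eq:hyp} and Lemma~\ref{lem:small} give
\begin{equation}
\label{eq:Zsmall}
  \E Z_k\leq3\epsilon R\ell_k,\qquad
  \Pbb(k\text{ is not a gate})\leq2\epsilon.
\end{equation}
Finally, the sum $Z=\sum_kZ_k$ is equal to $S+R\sum_k\ell_k\zeta_k$.

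Take four independent copies $X^1,\dotsc,X^4$ of the chain. Superscripts will
indicate the copy to which a variable refers. Let $\mathcal B$ be the set of
blocks defined by the first two copies. For $B=(a,b]\in\mathcal B$, put
\[
  T_B=\sum_{a<k<b}(Z^1_k+Z^2_k).
\]
For each $k$ in this sum, at least one of the two copies has no gate at $k$.
Therefore, by~\eqref{eq:Zlarge},
\begin{equation}
\label{eq:TB}
  T_B\geq\sum_{a<k<b}\sum_{i\in J_k}L_i
  \bigl(R+\tilde w(X^1_i)+\tilde w(X^2_i)\bigr)
  \geq R\sum_{a<k<b}\ell_k.
\end{equation}

\medskip

\emph{Third step: For every $K\in\boK(L)$,
\begin{equation}
\label{eq:sym}
  K-\E K\preceq\sum_{B=(a,b]\in\mathcal B}
  \sigma_B\bigl(T_B+R\ell_a+R\ell_b\bigr).
\end{equation}}

By Lemma~\ref{lem:convex}(1), $K-\E K\preceq K(X^1)-K(X^2)$. Exchange the
innovations of the first two copies on the blocks $B\in\mathcal B$ with
$\sigma_B=-1$, and let $F(\sigma)$ be the value of $K(X^1)-K(X^2)$ after this
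operation. By Lemma~\ref{lem:switch}, it has the same law as $K(X^1)-K(X^2)$.
We now fix the innovations, and view $F$ as a function of the signs
$(\sigma_B)_{B\in\mathcal B}$. Reversing all the signs exchanges the two
trajectories. Hence $F$ is odd, and its mean is zero.

Let us reverse only the sign of $B=(a,b]$. A window strictly inside a block
only depends on the innovations of this block, and the window of a common gate
only depends on the innovations of the two adjacent blocks. So the
trajectories can only change in $J_a,\dotsc,J_b$. In $J_a$ and $J_b$, all
values satisfy $w\leq R$, both before and after the change, since $a$ and $b$
remain gates. At a time $i\in J_k$ with $a<k<b$, the values $X^1_i$ and
$X^2_i$ are exchanged, and
\[
  \max(w(X^1_i),w(X^2_i))\leq R+\tilde w(X^1_i)+\tilde w(X^2_i).
\]
By~\eqref{eq:lip} and~\eqref{eq:TB}, the value of $K$ on each of the two
trajectories changes by at most $T_B+R\ell_a+R\ell_b$. Thus $F$ changes by at
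most twice this amount, and~\eqref{eq:sym} follows from
Lemma~\ref{lem:convex}(3).

\medskip

\emph{Fourth step: Let $\Delta=Z^1+Z^2-Z^3-Z^4$. Then
\begin{equation}
\label{eq:desym}
  \sum_{B\in\mathcal B}\sigma_BT_B\preceq2\Delta.
\end{equation}}

For an interval $B=(a,b]$, put
\[
  \Delta_B=\sum_{a<k<b}(Z^1_k+Z^2_k-Z^3_k-Z^4_k).
\]
Let $\mathcal B'$ be the set of blocks defined by all four copies. Since $Z_k$
vanishes at gates, $\Delta=\sum_{B\in\mathcal B'}\Delta_B$. Apply
Lemma~\ref{lem:switch} with the permutation that exchanges $1$ with $3$, and
$2$ with $4$. It multiplies $\Delta_B$ by $\sigma_B$ for each
$B\in\mathcal B'$. Hence $\Delta$ has the same law as
$\sum_{B\in\mathcal B'}\sigma_B\Delta_B$.

Let $E_B$ be the event that $a$ and $b$ are gates for both $X^3$ and $X^4$. A
block $B\in\mathcal B$ belongs to $\mathcal B'$ exactly when $E_B$ occurs. By
the contraction principle, applied conditionally on the four copies, we may
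discard the blocks of $\mathcal B'$ which are not in $\mathcal B$. This gives
\[
  \sum_{B\in\mathcal B}\sigma_B\Delta_B\bbun_{E_B}\preceq\Delta.
\]
We now integrate with respect to the last two copies, keeping the first two
and the signs fixed. By Lemma~\ref{lem:convex}(1),
\[
  \sum_{B\in\mathcal B}\sigma_Bt_B\preceq\Delta,\qquad\text{where }
  t_B=\E\bigl(\Delta_B\bbun_{E_B}\bigm|\theta^1,\theta^2\bigr).
\]
The last two copies are independent of the first two, so~\eqref{eq:Zsmall}
applies to them. A union bound gives $\Pbb(E_B)\geq1-8\epsilon$ for any fixed
interval $B$, however long it is. Using also~\eqref{eq:TB}, we obtain for
$B\in\mathcal B$
\[
  t_B\geq(1-8\epsilon)T_B-6\epsilon R\sum_{a<k<b}\ell_k
  \geq(1-14\epsilon)T_B\geq T_B/2.
\]
One more application of the contraction principle proves~\eqref{eq:desym}.

\medskip

\emph{Fifth step: Proof of~\eqref{eq:quant}.}

The variables $S-S'$ and $\Sigma$ are independent and centered, so that
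$S-S'\preceq\Gamma$ and $\Sigma\preceq\Gamma$. We have
\[
  \Delta=(S^1-S^3)+(S^2-S^4)+R\sum_k\ell_k(\zeta^1_k-\zeta^3_k)
  +R\sum_k\ell_k(\zeta^2_k-\zeta^4_k).
\]
Each of the last two sums has independent symmetric terms, bounded by
$R\ell_k$, and is therefore $\preceq\Sigma$ by the contraction principle.
Lemma~\ref{lem:convex}(2) gives $\Delta\preceq4\Gamma$.
With~\eqref{eq:desym}, we get
$\sum_{B\in\mathcal B}\sigma_BT_B\preceq8\Gamma$.

Distinct blocks have distinct left endpoints, and distinct right endpoints.
Hence the two remaining sums $R\sum\sigma_B\ell_a$ and $R\sum\sigma_B\ell_b$
in~\eqref{eq:sym} are also $\preceq\Sigma$. Adding the three bounds with
Lemma~\ref{lem:convex}(2), we obtain $K-\E K\preceq10\,\Gamma$. This proves
Theorem~\ref{thm:quant}, and with it Theorem~\ref{thm:main}. \qed

\bigskip

It remains to prove the corollaries, which are now statements about sums. If
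\begin{equation}
\label{eq:laplace}
  \E e^{K-\E K}\leq e^{M_1\sum L_i^2}
\end{equation}
holds for all $L$ and all $K\in\boK(L)$, then Markov's inequality applied to
multiples of $K$ gives~\eqref{eq:subg} with $M_0=4M_1$. Conversely, it is
classical that~\eqref{eq:subg} implies~\eqref{eq:laplace} for some $M_1$
depending only on $M_0$.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We use Hoeffding's inequality in the form given by Fan, Jiang and
Sun~\cite[Theorem~1]{FJS}. If $(W_k)$ is a stationary Markov chain whose
operator has norm at most $\lambda<1$ on centered square integrable functions,
and if $f_k$ takes values in an interval of length $c_k$, then
\[
  \log\E\exp\Bigl(\sum_k\bigl(f_k(W_k)-\E f_k(W_k)\bigr)\Bigr)
  \leq\frac18\,\frac{1+\lambda}{1-\lambda}\sum_kc_k^2.
\]
Apply Theorem~\ref{thm:quant} with $w=1$ and $R=1$. Then $\tilde w=0$, and $S$
is an additive functional of $W_k=X_{kh}$. For this chain we can take
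$\lambda=e^{-h\gamma}$, so that $(1+\lambda)/(1-\lambda)\leq1+2/(h\gamma)$.
Consequently,
\[
  \log\E e^{K-\E K}\leq\log\E e^{10\Gamma}
  \leq\Bigl(25\Bigl(1+\frac2{h\gamma}\Bigr)+50\Bigr)\sum_k\ell_k^2.
\]
Since $\sum\ell_k^2\leq h\sum L_i^2$, this is~\eqref{eq:laplace} with
$M_1=150\,m+50/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Assume the first condition. As $w\geq1$, it applies to all separately bounded
functionals, so the chain is geometrically ergodic by~\cite[Remark~4]{DG}.
Moreover, \eqref{eq:laplace} gives, for all real numbers $u_i$,
\[
  \E\exp\Bigl(\sum_{i<n}u_i(w(X_i)-\pi(w))\Bigr)\leq e^{M_1\sum u_i^2}.
\]
Integrate this inequality, taking for the $u_i$ independent centered Gaussian
variables of variance $1/(4M_1)$. We get
$\E\exp(\sum_{i<n}(w(X_i)-\pi(w))^2/(8M_1))\leq2^{n/2}$, which
implies~\eqref{eq:w2}.

Assume now the second condition. By Theorem~\ref{thm:main} with $\Phi=\exp$,
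it is enough to show that
\begin{equation}
\label{eq:additive}
  \E e^{\sum g_i(X_i)}\leq e^{A\sum u_i^2}\qquad
  \text{whenever }\pi(g_i)=0\text{ and }|g_i|\leq u_iw.
\end{equation}
Indeed, for $S\in\boA(L)$, the variable $M(S-\E S)$ is a sum of this form with
$u_i=M(1+\pi(w))L_i$. Here and below, $A$ denotes a constant depending only on
the chain and on $w$, whose value may change. We prove~\eqref{eq:additive} by
perturbing $P$ on a weighted space, in the spirit of~\cite{KM05}.

By~\cite[Theorem~15.0.1]{MT}, geometric ergodicity provides $\rho<1$ and an
integrable function $V_0\geq1$, finite on an absorbing set of full measure,
such that
\[
  \int V_0\dd|P^k(x,\cdot)-\pi|\leq A\rho^kV_0(x)
\]
on this set, for all $k$. In particular, $PV_0\leq AV_0$. Let
\[
  V_1(x)=\sum_{k\geq0}(2B)^{-k}\,\E_x\exp\Bigl(c\sum_{i<k}w(X_i)^2\Bigr).
\]
Then $V_1\geq1$ and $e^{cw^2}PV_1\leq2BV_1$, and $\pi(V_1)\leq2$
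by~\eqref{eq:w2}. We restrict the chain to the absorbing set where $V_0$ and
$V_1$ are finite. Choose $s\in(0,1)$ so small that
$\rho_1=\rho^{1-s}(2B)^s<1$, and put $V=V_0^{1-s}V_1^s$. This function is
integrable, and H\"older's inequality gives
\begin{equation}
\label{eq:V}
  \int V\dd|P^k(x,\cdot)-\pi|\leq A\rho_1^kV(x),\qquad
  e^{scw^2}PV\leq AV.
\end{equation}

Consider the space of measurable functions $f$ with
$\|f\|_V=\sup|f|/V<\infty$. Fix $\rho_2\in(\rho_1,1)$. For centered $f$, put
$|f|_0=\sup_{k\geq0}\rho_2^{-k}\|P^kf\|_V$, so that
$|Pf|_0\leq\rho_2|f|_0$. By~\eqref{eq:V}, the formula
\[
  \|f\|_*^2=\pi(f)^2+|f-\pi(f)|_0^2
\]
defines a norm equivalent to $\|\cdot\|_V$, for which $\|P\|_*\leq1$. Define
operators $P_if=e^{g_i}Pf$. The left side of~\eqref{eq:additive} is
$\pi(P_0\dotsm P_{n-1}1)$, which is at most $\prod\|P_i\|_*$. So it suffices
to check that $\|P_i\|_*\leq e^{Au_i^2}$.

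For $u\geq0$, we have $w^2e^{uw}\leq Ae^{Au^2}e^{scw^2}$. Together with the
second inequality in~\eqref{eq:V} and the centering of $g_i$, this yields
\[
  \|P_i-P\|_*\leq Au_ie^{Au_i^2},\qquad
  |\pi(P_i1)-1|\leq Au_i^2e^{Au_i^2}.
\]
The first bound is enough when $u_i$ is larger than any fixed $\delta>0$. For
$u_i\leq1$, decompose the space into constants and centered functions. The
norms of the four blocks of $P_i$ are bounded by the entries of the symmetric
matrix
\[
  \begin{pmatrix}1+Au_i^2&Au_i\\Au_i&\rho_2+Au_i\end{pmatrix}.
\]
If $u_i\leq\delta$ with $A\delta\leq(1-\rho_2)/2$, the largest eigenvalue of
this matrix is at most $1+Au_i^2+2A^2u_i^2/(1-\rho_2)$. This gives the
required bound on $\|P_i\|_*$, and proves~\eqref{eq:additive}.
\end{proof}

\end{document}
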